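\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{A short proof of the bound on the number of biased graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{biased graph} is a graph in which some cycles are declared balanced, in such a way that two balanced cycles in a theta-subgraph force the third to be balanced. Nelson and van der Pol proved that there are $2^{\frac12(n-1)!(1+o(1))}$ simple biased graphs on $n$ labelled vertices. We give a short, self-contained proof of their theorem, with a slightly smaller error term, that treats all $n\ge 3$ at once.
\end{abstract}

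\maketitle

\section{Introduction}

A \emph{theta-graph} consists of two vertices joined by three paths that share no other vertices; each pair of these paths forms a cycle. A set $\cB$ of cycles of a graph $G$ has the \emph{theta-property} if, whenever it contains two cycles of a theta-subgraph of $G$, it also contains the third. Following Zaslavsky~\cite{Zas}, we then call $(G,\cB)$ a \emph{biased graph}. It is \emph{simple} if $G$ is simple, and is a \emph{biased clique} if $G$ is complete.

Write $\mathbf{B}_n$ for the set of simple biased graphs with vertex set $[n]=\{1,\dotsc,n\}$. If one cycle of a theta-subgraph of $K_n$ is a Hamilton cycle, then the path that it avoids is a single edge, and at most one of the three paths can be a single edge. Hence every set of Hamilton cycles of $K_n$ has the theta-property, which gives the lower bound below. The theorem is due to Nelson and van der Pol~\cite[Theorem~1.1]{NP}, with $21$ in place of $17$.\footnote{All logarithms have base $2$.}

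\begin{theorem}\label{main}
If $n\ge 3$, then
$2^{\frac12(n-1)!}\le|\mathbf{B}_n|\le 2^{\frac12(n-1)!\left(1+17\sqrt{\frac{\log n}{n}}\right)}$.
\end{theorem}

The proof in~\cite{NP} has three stages: a supersaturation lemma for an auxiliary graph on the cycles of $K_n$, a container algorithm that counts the stable sets of this graph, and a reduction from biased cliques to stable sets, in which short cycles are recorded separately. Small values of $n$ need a further argument. Related enumerations in~\cite{NRP,Red} also pass through stable sets.

We count biased cliques directly, by looking only from a cycle $C$ towards its \emph{extensions}, the cycles obtained by replacing an edge of $C$ with a detour. This choice of direction does two jobs. If $C\in\cB$, then shorter cycles decide whether an extension of $C$ lies in $\cB$, so no reduction to stable sets is needed. Moreover, supersaturation becomes a single double count that covers all cycle lengths.

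The tools we combine are known. Lemma~\ref{chain} is a chain-counting argument in the manner of Lubell~\cite{Lub}. Such arguments were used for supersaturation, with oriented pairs, by Noel, Scott and Sudakov~\cite{NSS}, and cycles are encoded by permutations in~\cite[Section~2]{NP}. The choice of the set $\cT$ in Section~\ref{sec:cliques} is Sapozhenko's form~\cite{Sap} of the container method of Kleitman and Winston~\cite{KW}; see~\cite{Sam} for a survey. The lower bound, the passage from graphs to cliques, and the idea of examining a shortest cycle on which two biased cliques disagree all come from~\cite{NP}. Everything we use is proved here.

\section{Extensions of cycles}

Fix $n\ge3$ and put $h=\frac12(n-1)!$. Let $\cC$ be the set of cycles of $K_n$, and let $N=|\cC|$. There are $\frac{n!}{2(n-j)\,j!}$ cycles of length $n-j$, so
\begin{equation}\label{total}
N=h\sum_{j=0}^{n-3}\frac{1}{j!}\left(1+\frac{j}{n-j}\right)\le h\sum_{j\ge0}\frac{1+j/3}{j!}=\frac{4\e}{3}h<4h.
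\end{equation}

An \emph{extension} of $C\in\cC$ is a cycle $D\in\cC$ obtained by replacing an edge $uv$ of $C$ with a $uv$-path $P$ of length at least two that has no internal vertex on $C$. In this case $C\cup D$ is a theta-graph. Its third cycle $P+uv$ has length $|D|-|C|+2$, and so is shorter than $D$. Let $C^+$ be the set consisting of $C$ and all its extensions.

\begin{lemma}\label{chain}
Let $d$ be a real number with $1\le d<n$. If $\cA\subseteq\cC$ and $|C^+\cap\cA|\le d$ for all $C\in\cA$, then $|\cA|\le\frac{n!}{2(n-d)}$.
\end{lemma}

\begin{proof}
Say that an ordering $v_1,\dotsc,v_n$ of $[n]$ \emph{displays} the cycles $v_1v_2\dotsm v_kv_1$ for $3\le k\le n$. Of any two of these cycles, the longer is an extension of the shorter. Assign each of the $n!$ orderings to the longest member of $\cA$ that it displays, if there is one. It suffices to show that each $C\in\cA$ receives at least $2(n-d)$ orderings.

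Let $k=|C|$, so that $2k(n-k)!$ orderings display $C$. If $k=n$, then $C$ receives all $2n$ of them. If $k<n$, then $C$ receives all of them except those that also display one of its at most $d-1$ extensions $D\in\cA$. In an ordering that displays both $C$ and $D$, the edge $v_kv_1$ is the unique edge of $C$ not in $D$, and choosing which of its ends is $v_1$ determines $v_1,\dotsc,v_{|D|}$. Each $D$ therefore accounts for at most $2(n-|D|)!\le2(n-k-1)!$ orderings. As $k(n-k)\ge n-1$, the number that $C$ receives is at least
\[
2(n-k-1)!\,\bigl(k(n-k)-(d-1)\bigr)\ge2(n-d).\qedhere
\]
\end{proof}

\section{Biased cliques}\label{sec:cliques}

Write $\mathbf{K}_n$ for the family of subsets of $\cC$ that have the theta-property. We describe each of its members by a small set of cycles, together with a subset of a set to which Lemma~\ref{chain} applies.

\begin{theorem}\label{cliques}
$|\mathbf{K}_n|\le(\e d)^{N/d}\cdot2^{\frac{n!}{2(n-d)}}$ for every real number $d$ with $1\le d<n$.
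\end{theorem}

\begin{proof}
For $\cT\subseteq\cC$, define
\[
\cT^+=\bigcup_{C\in\cT}C^+
\qquad\text{and}\qquad
\cA_\cT=\{C\in\cC-\cT^+ : |C^+-\cT^+|\le d\}.
\]
Since $\cA_\cT$ is disjoint from $\cT^+$, Lemma~\ref{chain} gives $|\cA_\cT|\le\frac{n!}{2(n-d)}$.

For each $\cB\in\mathbf{K}_n$, choose a maximal set $\cT\subseteq\cB$ satisfying $|\cT^+|\ge d|\cT|$; the empty set satisfies this inequality, so a choice exists. Then $|\cT|\le N/d$. Also $\cB\subseteq\cT^+\cup\cA_\cT$, because a cycle of $\cB$ outside this union could be added to $\cT$, increasing $|\cT^+|$ by more than $d$.

We claim that the pair $(\cT,\cB\cap\cA_\cT)$ determines $\cB$. Suppose that distinct $\cB,\cB'\in\mathbf{K}_n$ give the same pair, and let $D$ be a shortest cycle lying in exactly one of them, say $D\in\cB-\cB'$. As $\cB$ and $\cB'$ agree on $\cT\cup\cA_\cT$, we have $D\in\cT^+-\cT$. Thus $D$ is an extension of some $C\in\cT\subseteq\cB\cap\cB'$. The third cycle of the theta-graph $C\cup D$ lies in $\cB$ by the theta-property, and it is shorter than $D$, so it lies in $\cB'$ too. The theta-property of $\cB'$ now gives $D\in\cB'$, a contradiction.

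The number of choices for $\cT$ is at most
\[
\sum_{i\le N/d}\binom Ni\le d^{N/d}\left(1+\frac1d\right)^N\le(\e d)^{N/d},
\]
and each leaves at most $2^{|\cA_\cT|}$ choices for $\cB\cap\cA_\cT$. The bound follows.
\end{proof}

\section{Biased graphs}

It remains to choose $d$ and to account for the underlying graph.

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bound was shown in the introduction. For the upper bound, let $(G,\cB)\in\mathbf{B}_n$. Any two cycles of a theta-graph cover all its edges, so a theta-subgraph of $K_n$ with two cycles in $\cB$ is a subgraph of $G$. Hence $\cB\in\mathbf{K}_n$, and so $|\mathbf{B}_n|\le2^{\binom n2}|\mathbf{K}_n|$.

Put $\eps=\sqrt{(\log n)/n}$. Both $\eps$ and
\[
\frac{\binom n2}{\eps h}=\frac{n^{3/2}}{(n-2)!\sqrt{\log n}}
\]
are decreasing for $n\ge3$. Their values at $n=3$ show that $\eps<\frac34$ and $\binom n2<5\eps h$. In particular, $d=\eps n$ satisfies $1\le d<n$ and $\e d<n^2$. By Theorem~\ref{cliques} and~\eqref{total},
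\begin{align*}
\log|\mathbf{B}_n|
&\le\binom n2+\frac Nd\log(\e d)+\frac{n!}{2(n-d)}\\
&\le5\eps h+\frac{8h\log n}{\eps n}+\frac{h}{1-\eps}\\
&\le5\eps h+8\eps h+(1+4\eps)h=(1+17\eps)h.\qedhere
\end{align*}
\end{proof}

\end{document}
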